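\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[When MH chains satisfy the LDP]{A necessary and sufficient condition for the large deviation principle for Metropolis-Hastings chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F10; secondary 60J05, 65C05}
\keywords{Large deviations, empirical measure, Markov chain Monte Carlo, Metropolis-Hastings, random walk Metropolis}

\begin{abstract}
Markov chain Monte Carlo estimates are integrals against the empirical measure of a Markov chain, and a large deviation principle (LDP) for this measure gives the exponential rate at which large errors become unlikely. For Metropolis-Hastings chains, Milinanni and Nyquist proved such a principle under a Lyapunov condition. They later found that random walk Metropolis never meets this condition, which left open whether it satisfies the LDP. In this paper we determine exactly when the LDP holds. It holds, with any rate function at all, if and only if the rejection probability vanishes at infinity and the acceptance part of the kernel is compact on $L^2$ of the target. For positive target densities this is equivalent to the Lyapunov condition. In particular, the LDP fails for random walk Metropolis on $\R^d$, even when the chain is geometrically ergodic. We also show what replaces it. Without any stability assumption, a full LDP holds on every metrizable compactification of the state space, and its rate function is the usual one plus a cost for the mass at infinity. We compute this cost for random walk Metropolis with regular tails. If the acceptance part is compact, the original Laplace principle holds for all bounded uniformly continuous functionals.
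\end{abstract}

\maketitle

\section{Introduction}

Markov chain Monte Carlo (MCMC) methods approximate a target distribution $\pi$ by the empirical measure $L^n$ of a Markov chain that leaves $\pi$ invariant. The quality of a method therefore depends on how unlikely it is that $L^n$ is far from $\pi$. The large deviation theory of Donsker and Varadhan \cite{DV76} describes this probability on the exponential scale. Its rate function has been used to compare and design samplers, for instance in \cite{DLPD12,RBS15}.

The Metropolis-Hastings (MH) algorithm does not fit the classical theory, because rejections give its kernel an atom at the current state. Milinanni and Nyquist \cite{MN24} overcame this difficulty. They proved a large deviation principle (LDP) for MH chains on subsets of $\R^d$, with the Donsker-Varadhan rate function $I$, assuming a Lyapunov function. In \cite{MN26} they decided when such a function exists for families of independence samplers and Metropolis-adjusted Langevin algorithms (MALA). They also showed that it never exists for random walk Metropolis (RWM). This left open whether RWM, or more generally a geometrically ergodic MH chain, satisfies the LDP. The question matters in practice, since the tuning schemes of \cite{Mil24} rest on the LDP.

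In this paper we answer it, under weaker regularity assumptions than those of \cite{MN24}. Write the MH kernel as $K=A+r$, where $A$ is the acceptance part and $r$ is the rejection probability. The results are as follows.
\begin{enumerate}[label=(\roman*)]
\item The LDP holds in the weak topology if and only if $r$ vanishes at infinity and $A$ is compact on $L^2(\pi)$ (Theorem~\ref{thm:iff}). This is so even if the rate function is not required to have compact level sets. For a positive target density, the Lyapunov condition of \cite{MN24} is thus necessary as well as sufficient.
\item With no stability assumption, a full LDP holds on every metrizable compactification of the state space (Theorem~\ref{thm:comp}). The rate function is $I$ plus a cost for the mass at infinity. This identifies the decay rate of error probabilities in terms of $I$, even when the LDP fails (Corollary~\ref{cor:errors}).
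\item If $A$ is compact, the Laplace principle with rate function $I$ holds for every bounded uniformly continuous functional (Theorem~\ref{thm:unif}).
\item RWM on $\R^d$ never satisfies the LDP. For targets with regular tails we compute the cost at infinity, and show that the conclusion of (iii) holds exactly when the logarithmic slope of the target is infinite in every direction (Theorem~\ref{thm:rwm}).
\end{enumerate}

Several earlier works are close to ours. For strong Feller, topologically transitive kernels, Wu \cite{Wu04} characterized the Donsker-Varadhan LDP by the essential spectral radius; see also \cite{KM05} for the role of drift conditions. An MH kernel that rejects is not strong Feller. Lower bounds for general irreducible chains, and the link between the entropy and Feynman-Kac operators, are developed in \cite{dA90,Wu00,LW09}, and our duality argument follows that line. What Theorem~\ref{thm:comp} adds is the matching upper bound from each starting point of positive density, the identification of the rate function with $I$ on singular measures too, and its splitting at infinity. The recent weak LDP of Daures \cite{Dau26} requires transition densities, and so excludes rejections. A cost for mass at infinity appears in Budhiraja and Dupuis \cite{BD03} for reflected processes on the half-line, and in Fatras \cite{Fat26} for nearest-neighbour walks on $\mathbb Z$. The idea of violating the upper bound on a closed set that escapes to infinity is due to Baxter, Jain and Varadhan \cite{BJV91}. We combine it with the fact that $L^n$ has finite support, where $I$ takes account of rejections only. Finally, compactness of $A$ and the essential spectrum of MH kernels have been studied in connection with spectral gaps in \cite{AP07,HL16}.

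Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:ass} lists the assumptions. Section~\ref{sec:main} states the main results and studies the rate function. Theorems~\ref{thm:comp}, \ref{thm:iff} and \ref{thm:unif} are proved in Sections~\ref{sec:bounds}, \ref{sec:nec} and \ref{sec:unif}, respectively. Section~\ref{sec:ex} treats the independence sampler and RWM.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
The state space $S$ is a locally compact separable metric space. It carries a non-atomic Borel measure $\lambda$ that is finite on compact sets and positive on non-empty open sets; we write $dx$ for $\lambda(dx)$. The main example is an open subset of $\R^d$ with Lebesgue measure. The letter $B$ always denotes a compact subset of $S$, and $B^c=S\setminus B$. We write $x\to\infty$ when $x$ leaves every compact set. A \emph{cutoff} is a continuous, compactly supported function $\chi:S\to[0,1]$.

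The space $\cP(S)$ of probability measures has the weak topology, with L\'evy-Prohorov metric
\[
d_{LP}(\mu,\nu)=\inf\{\varepsilon>0:\ \mu(E)\le\nu(E^\varepsilon)+\varepsilon\text{ for all closed }E\},
\]
where $E^\varepsilon$ is the open $\varepsilon$-neighbourhood of $E$. For a signed measure $\sigma$, let $\|\sigma\|_{BL}$ be the supremum of $|\sigma(f)|$ over $1$-Lipschitz $f$ with $|f|\le1$. This norm metrizes weak convergence of finite measures, and on $\cP(S)$ it is uniformly equivalent to $d_{LP}$ \cite[Chapter~11]{Dud02}.

A \emph{compactification} of $S$ is a compact metrizable space $\bar S$ that contains $S$ as a dense subspace. Then $S$ is open in $\bar S$, and $\cP(S)$ is a topological subspace of $\cP(\bar S)$. We put $\partial=\bar S\setminus S$. The one-point compactification is denoted by $S^*$, with $S^*=S$ if $S$ is compact. Each $f\in C_b(S;\R^m)$ extends continuously to some compactification, namely the closure of its graph in $S^*\times\R^m$.

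The relative entropy $R(\cdot\parallel\cdot)$ is jointly convex and jointly lower semicontinuous. For bounded Borel $f$ it satisfies
\begin{equation}\label{eq:DV}
R(\gamma\parallel\theta)\ge\gamma(f)-\log\theta(e^f);
\end{equation}
see \cite[Section~1.4]{DE97}.

We write $\langle\cdot,\cdot\rangle_\pi$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\pi)$, and $\|\cdot\|$ for the operator norm. Functions act as multiplication operators. If $T$ is given by a non-negative kernel, then $\|T\|$ is monotone in the kernel. If $T$ is also self-adjoint, then
\[
\|T\|=\sup\{\langle f,Tf\rangle_\pi:\ f\ge0,\ \|f\|_2=1\},
\]
and $\|T\|\le c$ whenever $Tu\le cu$ for some function $0<u<\infty$ (Schur's test).

\subsection{Large deviations for empirical measures}
For a Markov chain $\{X_i\}_{i\ge0}$ with law $\bP_x$ when $X_0=x$, let $L^n=\frac1n\sum_{i=0}^{n-1}\delta_{X_i}$. A \emph{rate function} is a lower semicontinuous function $\mathcal I$ with values in $[0,\infty]$. It is \emph{good} if its sublevel sets are compact. The sequence $\{L^n\}$ satisfies the \emph{LDP} with rate function $\mathcal I$ if, for all open $G$ and closed $C$,
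\[
\liminf_{n\to\infty}\frac1n\log\bP_x(L^n\in G)\ge-\inf_G\mathcal I,\qquad
\limsup_{n\to\infty}\frac1n\log\bP_x(L^n\in C)\le-\inf_C\mathcal I .
\]
In \cite{MN24} goodness is part of the definition. We do not require it, which makes the negative results stronger. The \emph{weak LDP} asks for the upper bound on compact sets only.

\subsection{The Metropolis-Hastings algorithm}
Given a target density $\pi(x)$ and a jointly measurable proposal density $J(y|x)$, put
\[
a(x,y)=\min\Big\{1,\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}\Big\}J(y|x),\qquad r(x)=1-\int_Sa(x,y)\,dy,
\]
where the minimum is read as $1$ if the denominator vanishes. The MH kernel is
\[
K(x,dy)=a(x,y)\,dy+r(x)\delta_x(dy).
\]
We write $Af(x)=\int a(x,y)f(y)\,dy$, so that $K=A+r$. Since $\pi(x)a(x,y)=\pi(y)a(y,x)$, the measure $\pi\otimes K$ on $S^2$ is symmetric. Hence $K$ and $A$ are self-adjoint on $L^2(\pi)$, and $\|K\|=1$. Let $S_+=\{x:\pi(x)>0\}$, and note that $r=0$ outside $S_+$.

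\section{Assumptions}\label{sec:ass}

The following are in force throughout.
\begin{enumerate}[label=(B.\arabic*)]
\item\label{B1} The density $\pi$ is continuous and positive $\lambda$-almost everywhere.
\item\label{B2} The function $M(x)=\sup_yJ(x|y)$ is bounded on compact sets, and $x\mapsto a(x,\cdot)$ is continuous from $S$ to $L^1(\lambda)$.
\item\label{B3} We have $r<1$ on $S$. If $D$ is a Borel set with $\int_D\int_{S\setminus D}a(x,y)\,dy\,dx=0$, then $\pi(D)\in\{0,1\}$.
\end{enumerate}
By \ref{B2}, $r$ is continuous and $K$ is Feller. By \ref{B3}, the stationary chain is ergodic. We do \emph{not} assume the Lyapunov condition (A.3) of \cite{MN24}, which reads as follows.
\begin{enumerate}[label=(L)]
\item\label{L} There is a Borel function $U:S\to[0,\infty)$, bounded on compact sets, such that $U-\log Ke^U$ is bounded below and has relatively compact sublevel sets.
\end{enumerate}

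\begin{remark}
In \cite{MN24,MN26} one assumes \ref{B1} on an open subset of $\R^d$, and that $J$ is positive, bounded and continuous. This implies \ref{B2} and \ref{B3}. Indeed, if $x_k\to x$, then $J(\cdot|x_k)\to J(\cdot|x)$ in $L^1(\lambda)$ by Scheff\'e's lemma. Also $a(x_k,y)\to a(x,y)$ for $y\in S_+$, and $a(x_k,\cdot)\le J(\cdot|x_k)$. Generalized dominated convergence gives \ref{B2}. Condition \ref{B3} holds because $a>0$ on $S\times S_+$.
\end{remark}

\begin{remark}\label{rmk:rwm}
The assumptions also hold when $S=\R^d$, $\pi$ is positive and continuous, and $J(y|x)=q(y-x)$ for any bounded symmetric density $q$. Here $q$ may be discontinuous and compactly supported. Condition \ref{B2} follows from dominated convergence and the continuity of translations in $L^1$. For $D$ as in \ref{B3}, the vectors $z$ with $D+z=D$ up to null sets form a group containing almost all of $\{q>0\}$. By Steinhaus' theorem this group is $\R^d$, so $\one_D$ is constant almost everywhere.
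\end{remark}

For $V\in C_b(S)$ define the self-adjoint operator $T_V=e^{V/2}Ke^{V/2}$. The next lemma collects the properties of the MH kernel that drive the proofs.

\begin{lemma}\label{lem:op}
\begin{enumerate}[label=(\alph*)]
\item If $x\in S_+$ and $f\ge0$, then $Af(x)\le M(x)\pi(f)/\pi(x)$.
\item For compact $B$, the operators $\one_BA$ and $A\one_B$ are Hilbert-Schmidt. Consequently, $A$ is compact if and only if $\inf_B\|\one_{B^c}A\one_{B^c}\|=0$.
\item If $O\subset S$ is open and $V\in C_b(S)$, then $\sup_Ore^V\le\|\one_OT_V\one_O\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $a(x,y)\le\pi(y)J(x|y)/\pi(x)$. The kernel of $A$ with respect to $\pi$ is $a(x,y)/\pi(y)$, so the squared Hilbert-Schmidt norm of $\one_BA$ is
\begin{equation}\label{eq:HS}
\int_B\int_Sa(x,y)a(y,x)\,dy\,dx\le\lambda(B)\sup_BM<\infty .
\end{equation}
Taking adjoints gives the claim for $A\one_B$. Thus $A-\one_{B^c}A\one_{B^c}$ is compact, and $A$ is compact if the infimum is zero. Conversely, $\one_{B^c}\to0$ strongly as $B\uparrow S$, so $\|\one_{B^c}A\|\to0$ if $A$ is compact. For (c), the kernel of $T_V$ dominates multiplication by $re^V$. This function is continuous and $\pi$ has full support, so its essential supremum on $O$ is its supremum.
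\end{proof}

\section{Large deviations for Metropolis-Hastings chains}\label{sec:main}

Let $\Gamma(\mu)$ be the set of $\gamma\in\cP(S^2)$ with both marginals equal to $\mu$. The rate function of \cite{MN24} is
\begin{equation}\label{eq:I}
I(\mu)=\inf_{\gamma\in\Gamma(\mu)}R(\gamma\parallel\mu\otimes K).
\end{equation}
We extend it to finite measures by $I(t\mu)=tI(\mu)$, with $0\cdot\infty=0$. For $V\in C_b(S)$ put
\[
\Lambda(V)=\log\|T_V\|,\qquad\Lambda_\infty(V)=\inf_B\log\|\one_{B^c}T_V\one_{B^c}\|,\qquad\kappa=-\Lambda_\infty(0)\in[0,\infty].
\]
The number $\kappa$ will be the least cost, per unit time, of staying far away.

\begin{theorem}\label{thm:iff}
Assume \ref{B1}--\ref{B3} and let $x\in S_+$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Under $\bP_x$, $\{L^n\}$ satisfies the LDP on $\cP(S)$ with some rate function, good or not.
\item Under $\bP_x$, $\{L^n\}$ satisfies the LDP on $\cP(S)$ with rate function $I$, and $I$ is good.
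\item $\kappa=\infty$.
\item $r(y)\to0$ as $y\to\infty$, and $A$ is a compact operator on $L^2(\pi)$.
\end{enumerate}
Condition \ref{L} implies these statements. If $S_+=S$, it is equivalent to them.
\end{theorem}

The second result holds whether or not these conditions do. Given a compactification $\bar S$ and a finite measure $\eta$ on $\partial$, define
\[
I_\infty(\eta)=\sup\{\eta(V):\ V\in C(\bar S),\ \Lambda_\infty(V)\le0\}.
\]

\begin{theorem}\label{thm:comp}
Assume \ref{B1}--\ref{B3}, let $x\in S_+$, and let $\bar S$ be any compactification of $S$. Under $\bP_x$, $\{L^n\}$ satisfies the LDP on $\cP(\bar S)$ with the good convex rate function
\begin{equation}\label{eq:Ibar}
\bar I(\mu)=I(\mu|_S)+I_\infty(\mu|_\partial).
\end{equation}
Moreover, $\inf_G\bar I=\inf_{G\cap\cP(S)}I$ for every open $G\subset\cP(\bar S)$. Two special cases are:
\begin{enumerate}[label=(\alph*)]
\item If $\bar S=S^*$, then $\bar I(\mu)=I(\mu|_S)+\kappa\,\mu(\{\infty\})$.
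\item If $A$ is compact and $r$ extends continuously to $\bar S$, then
\[
\bar I(\mu)=I(\mu|_S)+\int_\partial\log(1/r)\,d\mu.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:errors}
Assume \ref{B1}--\ref{B3} and let $x\in S_+$. The following hold under $\bP_x$.
\begin{enumerate}[label=(\alph*)]
\item $\{L^n\}$ satisfies the weak LDP on $\cP(S)$ with rate function $I$.
\item For $f\in C_b(S;\R^m)$, $\{L^n(f)\}$ satisfies the LDP. Its rate function is the lower semicontinuous envelope of $z\mapsto\inf\{I(\mu):\mu(f)=z\}$.
\item Let $S=\R^d$ with the Euclidean metric, and let
\[
\mathcal E(\varepsilon)=\inf\{I(\mu):d_{LP}(\mu,\pi)\ge\varepsilon\},\qquad 0<\varepsilon<1.
\]
At every continuity point of this monotone function,
\[
\lim_{n\to\infty}\frac1n\log\bP_x\big(d_{LP}(L^n,\pi)\ge\varepsilon\big)=-\mathcal E(\varepsilon).
\]
Furthermore, $\mathcal E(\varepsilon)\le\varepsilon\kappa$, and $\mathcal E(\varepsilon)>0$ if and only if $\kappa>0$.
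\end{enumerate}
\end{corollary}

Under one half of condition (d) in Theorem~\ref{thm:iff}, more can be said on $\cP(S)$ itself.

\begin{theorem}\label{thm:unif}
Assume \ref{B1}--\ref{B3} and that $A$ is compact on $L^2(\pi)$. For every $x\in S_+$ and every bounded $F:\cP(S)\to\R$ that is uniformly continuous for $d_{LP}$,
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}-\frac1n\log\bE_x\big[e^{-nF(L^n)}\big]=\inf_{\mu\in\cP(S)}\{F(\mu)+I(\mu)\}.
\end{equation}
\end{theorem}

When $I$ is good, \eqref{eq:laplace} for bounded Lipschitz $F$ is equivalent to the LDP \cite[Section~1.2]{DE97}. Theorems~\ref{thm:iff} and~\ref{thm:unif} show that the two differ when $A$ is compact and $r$ does not vanish at infinity. We do not have a general necessary condition for the conclusion of Theorem~\ref{thm:unif}, but Theorem~\ref{thm:rwm} gives one for RWM. Starting points with $\pi(x)=0$ are excluded throughout; a chain started in $S_+$ never visits them.

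\begin{remark}\label{rmk:geo}
The condition $\kappa>0$ says that the essential spectral radius of $K$ on $L^2(\pi)$ is less than $1$. Indeed, by Lemma~\ref{lem:op}(b), $K$ is a compact perturbation of $r\one_B+\one_{B^c}K\one_{B^c}$, whose norm is less than $1$ for large $B$ if $\kappa>0$. Conversely, if $K$ is a compact perturbation of $K_0$ with $\|K_0\|<1$, then $e^{-\kappa}\le\|K_0\|$. For an aperiodic chain, $\kappa>0$ is therefore equivalent to a spectral gap, and hence to geometric ergodicity \cite{RR97,RT01}. So geometric ergodicity corresponds to $\kappa>0$, while the LDP requires $\kappa=\infty$.
\end{remark}

\subsection{Characterization and properties of the rate function}
We begin with some known properties of $I$ (compare \cite{DV76,MN24}), with short proofs.

\begin{lemma}\label{lem:I}
Let $\mu\in\cP(S)$.
\begin{enumerate}[label=(\alph*)]
\item $I$ is convex and lower semicontinuous on $\cP(S)$, and vanishes only at $\pi$.
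\item $I(\mu)\ge\int\log(u/Ku)\,d\mu$ for every bounded Borel $u\ge1$.
\item $I(\mu)\le\int\log(1/r)\,d\mu$, with equality if $\mu$ has finite support.
\item If $I(\mu)<\infty$, then $\mu(S_+)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Convexity follows from that of $R$. Suppose $\mu_k\Rightarrow\mu$ and $\gamma_k\in\Gamma(\mu_k)$. Then $\{\gamma_k\}$ is tight with limit points in $\Gamma(\mu)$, and $\mu_k\otimes K\Rightarrow\mu\otimes K$ by the Feller property. Hence $I$ is lower semicontinuous and the infimum in \eqref{eq:I} is attained. So $I(\mu)=0$ exactly when $\mu$ is invariant. An invariant $\mu$ satisfies $\mu(N)=\int_Nr\,d\mu$ for each $\lambda$-null set $N$. As $r<1$, this gives $\mu\ll\pi$, and then $\mu=\pi$ by ergodicity.

(b) Apply \eqref{eq:DV} with $f(x,y)=\log(u(y)/Ku(x))$.

(c) The coupling concentrated on the diagonal has relative entropy $\int\log(1/r)\,d\mu$. If $\mu$ has finite support $E$, then $\mu\otimes K$ charges no point of $E^2$ off the diagonal. So no other coupling has finite entropy.

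(d) We have $K(x,S\setminus S_+)=0$ for all $x$. Hence the second marginal of any $\gamma\ll\mu\otimes K$ is carried by $S_+$.
\end{proof}

The next lemma passes from the $L^2$ norm to an individual starting point.

\begin{lemma}\label{lem:growth}
For $V\in C_b(S)$ and $x\in S_+$,
\[
\bE_x\big[e^{nL^n(V)}\big]=(e^VK)^n1(x)\le\Big(1+n\,e^{3\|V\|_\infty}\frac{M(x)}{\pi(x)}\Big)e^{n\Lambda(V)}.
\]
\end{lemma}

\begin{proof}
Let $v_n=(e^VK)^n1$. Since $(e^VK)^n=e^{V/2}T_V^ne^{-V/2}$, we have $\pi(v_n)\le e^{\|V\|_\infty}e^{n\Lambda(V)}$. By Lemma~\ref{lem:op}(a) and (c),
\[
v_n(x)=e^{V(x)}\big(r(x)v_{n-1}(x)+Av_{n-1}(x)\big)\le e^{\Lambda(V)}v_{n-1}(x)+e^{2\|V\|_\infty}\frac{M(x)}{\pi(x)}e^{(n-1)\Lambda(V)}.
\]
Divide by $e^{n\Lambda(V)}$, use $\Lambda(V)\ge-\|V\|_\infty$, and iterate.
\end{proof}

We now introduce a class of well-behaved tilts of the chain. Let $\mathcal H$ be the convex set of symmetric Borel functions $h$ on $S^2$, bounded above and away from zero, with $\int h\,d(\pi\otimes K)=1$. For $h\in\mathcal H$ put
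\[
\gamma_h=h\cdot(\pi\otimes K),\qquad m_h(x)=\int h(x,y)K(x,dy),\qquad\mu_h=m_h\pi .
\]
Then $\gamma_h\in\Gamma(\mu_h)$. Define
\[
I_0(\mu)=\inf\{R(\gamma_h\parallel\mu\otimes K):\ h\in\mathcal H,\ \mu_h=\mu\},\qquad\inf\emptyset=\infty .
\]
The function $I_0$ is convex, and $I_0\ge I$. On a compactification we set $I=I_0=\infty$ on $\cP(\bar S)\setminus\cP(S)$, and define
\[
\Lambda^*(\mu)=\sup_{V\in C(\bar S)}\{\mu(V)-\Lambda(V)\},\qquad\mu\in\cP(\bar S).
\]

\begin{proposition}\label{prop:dual}
For $V\in C_b(S)$,
\begin{equation}\label{eq:dual}
\Lambda(V)=\sup_{\mu\in\cP(S)}\{\mu(V)-I(\mu)\}=\sup_{\mu\in\cP(S)}\{\mu(V)-I_0(\mu)\}.
\end{equation}
On $\cP(\bar S)$, the function $\Lambda^*$ is the lower semicontinuous envelope of both $I$ and $I_0$. It coincides with $I$ on $\cP(S)$.
\end{proposition}

\begin{proof}
We first show that $\mu(V)-I(\mu)\le\Lambda(V)$. Since $\Lambda(V+c)=\Lambda(V)+c$, it is enough to prove $\mu(V)\le I(\mu)$ when $\Lambda(V)<0$ and $I(\mu)<\infty$. Let $u=\sum_{n\ge0}(e^VK)^n1$. Then $u=1+e^VKu$, and $u<\infty$ on $S_+$ by Lemma~\ref{lem:growth}. Put $u_N=\min\{u,N\}$. On $\{u\le N\}$ we have $Ku_N\le Ku\le e^{-V}u_N$, and elsewhere $Ku_N\le N=u_N$. Lemma~\ref{lem:I}(b) gives $I(\mu)\ge\int_{\{u\le N\}}V\,d\mu$. By Lemma~\ref{lem:I}(d), the right-hand side tends to $\mu(V)$ as $N\to\infty$.

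Next, let $f$ be a Borel function, bounded above and away from zero, with $\|f\|_2=1$. Put $g=e^{V/2}f$, $Z=\langle f,T_Vf\rangle_\pi$ and $h(x,y)=g(x)g(y)/Z$. Then $h\in\mathcal H$ and $m_h=gKg/Z$. The density of $\gamma_h$ with respect to $\mu_h\otimes K$ is $g(y)/Kg(x)$. By Jensen's inequality,
\[
\mu_h(V)-I_0(\mu_h)\ge-\int\log\frac{ge^{-V}}{Kg}\,d\mu_h\ge-\log\frac{\pi(g^2e^{-V})}{Z}=\log Z .
\]
Such $f$ are dense among the non-negative unit vectors of $L^2(\pi)$, so the supremum of $Z$ is $\|T_V\|$. Together with $I_0\ge I$, this proves \eqref{eq:dual}.

Thus the proper convex functions $I$ and $I_0$ have the same conjugate $\Lambda$ on $C(\bar S)$. By the Fenchel-Moreau theorem, $\Lambda^*$ is the lower semicontinuous envelope of each. The last claim follows from Lemma~\ref{lem:I}(a).
\end{proof}

This proposition replaces the approximation of singular measures in \cite[Section~6]{MN24}. It remains to evaluate $\Lambda^*$ on measures that charge $\partial$.

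\begin{proposition}\label{prop:split}
The function $\Lambda^*$ equals the function $\bar I$ in \eqref{eq:Ibar}, and the formulas (a) and (b) of Theorem~\ref{thm:comp} hold.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dual} and homogeneity, every finite measure $\nu$ on $S$ satisfies
\[
I(\nu)=\sup\{\nu(V):\ V\in C_b(S),\ \Lambda(V)\le0\}.
\]
Likewise, $\Lambda^*(\mu)$ is the supremum of $\mu(V)$ over $V\in C(\bar S)$ with $\Lambda(V)\le0$. As $\Lambda_\infty\le\Lambda$, we get $\Lambda^*\le\bar I$.

For the reverse inequality we glue two test functions. Take $V_1\in C_b(S)$ with $\Lambda(V_1)\le0$, and $V_2\in C(\bar S)$ with $\Lambda_\infty(V_2)\le0$. Fix $\delta\in(0,1)$ and a cutoff $\chi$ with support $B_0$. Since $A\one_{B_0}$ is compact, there is a compact $B\supset B_0$ with
\[
\|\one_{B^c}T_{V_2}\one_{B^c}\|\le1+\delta,\qquad\|\one_{B^c}A\one_{B_0}\|\le\delta .
\]
Let $\chi'$ be a cutoff equal to $1$ on $B$, and set
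\[
\varphi_1=\chi e^{V_1/2},\qquad\varphi_2=(1-\chi')e^{V_2/2},\qquad V=2\log(\delta+\varphi_1+\varphi_2)\in C(\bar S).
\]
The operators $\varphi_1K\varphi_1$ and $\varphi_2K\varphi_2$ act on orthogonal subspaces, and each has norm at most $1+\delta$. Since $\varphi_1\varphi_2=0$, the cross term $\varphi_2K\varphi_1$ equals $\varphi_2A\varphi_1$. Hence $\|T_V\|\le1+c\delta$, where $c$ depends only on $\|V_1\|_\infty$ and $\|V_2\|_\infty$. Therefore
\[
\Lambda^*(\mu)\ge\int_S2\log\big(\delta+\chi e^{V_1/2}\big)\,d\mu+\int_\partial V_2\,d\mu-\log(1+c\delta).
\]
Let $\chi\uparrow1$ and then $\delta\downarrow0$. Taking suprema over $V_1$ and $V_2$ gives $\Lambda^*\ge\bar I$.

If $\bar S=S^*$, then $\Lambda_\infty(V)=V(\infty)-\kappa$, which gives (a). In case (b), $\|\one_{B^c}A\|\to0$ as $B\uparrow S$, so $\Lambda_\infty(V)=\log\max_\partial re^V$. The constraint $\Lambda_\infty(V)\le0$ then means $V\le\log(1/r)$ on $\partial$. The functions $V=\min\{\log(1/r),N\}$ approach the supremum as $N\to\infty$.
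\end{proof}

\section{Large deviation upper and lower bounds}\label{sec:bounds}

In view of Propositions~\ref{prop:dual} and~\ref{prop:split}, Theorem~\ref{thm:comp} reduces to the next two propositions. Goodness is automatic, since $\cP(\bar S)$ is compact.

\begin{proposition}\label{prop:upper}
If $x\in S_+$ and $C\subset\cP(\bar S)$ is closed, then
\[
\limsup_{n\to\infty}\frac1n\log\bP_x(L^n\in C)\le-\inf_C\Lambda^*.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth}, $\limsup_n\frac1n\log\bE_x[e^{nL^n(V)}]\le\Lambda(V)$ for all $V\in C(\bar S)$. Such a bound implies the upper bound with $\Lambda^*$ on compact sets \cite[Theorem~4.5.3]{DZ98}, and $C$ is compact.
\end{proof}

\begin{proposition}\label{prop:lower}
If $x\in S$ and $G\subset\cP(\bar S)$ is open, then
\[
\liminf_{n\to\infty}\frac1n\log\bP_x(L^n\in G)\ge-\inf_G\Lambda^*.
\]
\end{proposition}

\begin{proof}
We use the usual change of measure. By Proposition~\ref{prop:dual}, $\inf_G\Lambda^*=\inf_GI_0$. It therefore suffices to fix $h\in\mathcal H$ with $\mu_h\in G$, and to bound the lower limit from below by $-c$, where $c=R(\gamma_h\parallel\mu_h\otimes K)$.

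Let $\ell(y,z)=\log(h(y,z)/m_h(y))$, a bounded function with $\gamma_h(\ell)=c$. The kernel $Q(y,dz)=e^{\ell(y,z)}K(y,dz)$ has invariant measure $\mu_h$, which is equivalent to $\lambda$. By \ref{B3}, the stationary $Q$-chain is ergodic. So for $\lambda$-almost every starting point, the $Q$-chain almost surely satisfies
\begin{equation}\label{eq:erg}
L^n\Rightarrow\mu_h\qquad\text{and}\qquad\frac1n\sum_{i=0}^{n-1}\ell(X_i,X_{i+1})\to c .
\end{equation}
Since $r(x)<1$, the first step from $x$ reaches such a point with positive probability. Hence \eqref{eq:erg} has positive probability under the law $\mathbb Q_x$ of the $Q$-chain started at $x$. For $\varepsilon>0$,
\[
\bP_x(L^n\in G)\ge e^{-n(c+\varepsilon)}\,\mathbb Q_x\Big(L^n\in G,\ \sum_{i=0}^{n-1}\ell(X_i,X_{i+1})\le n(c+\varepsilon)\Big),
\]
and the last probability has a positive lower limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:errors}]
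Compact subsets of $\cP(S)$ are closed in $\cP(S^*)$, and open subsets are traces of open sets. This gives (a). For (b), choose a compactification to which $f$ extends and use the contraction principle. The resulting rate function has the same infimum on each open set as the function in the statement, so it is the envelope of that function.

For (c), define for a sub-probability measure $\mu$ on $\R^d$
\[
D(\mu)=\inf\{\varepsilon>0:\ \pi(E)\le\mu(E^\varepsilon)+\varepsilon\text{ for all compact }E\}\le1 .
\]
We view $D$ as a function on $\cP(S^*)$. On $\cP(S)$ it equals $d_{LP}(\cdot,\pi)$. Given $\delta>0$, choose a closed ball $B$ with $\pi(B^c)<\delta$, and a cutoff $\chi$ equal to $1$ on the unit neighbourhood of $B$. Replacing $E$ by $E\cap B$ shows that $D(\mu)\le D(\chi\mu)\le D(\mu)+\delta$. The map $\mu\mapsto\chi\mu$ is continuous into the finite measures, on which $D$ is $1$-Lipschitz for the Prohorov metric. So $D$ is continuous on $\cP(S^*)$, as a uniform limit of continuous functions.

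Let $\varepsilon'<\varepsilon<\varepsilon''$. Theorem~\ref{thm:comp} gives
\[
\mathcal E(\varepsilon')\le\inf_{D>\varepsilon'}\bar I\le\inf_{D\ge\varepsilon}\bar I\le\inf_{D>\varepsilon}\bar I\le\mathcal E(\varepsilon''),
\]
and the limit follows from the LDP. For $t\in(\varepsilon,1)$, the measure $(1-t)\pi+t\delta_\infty$ has $D\ge t$ and $\bar I=t\kappa$. Hence $\mathcal E(\varepsilon)\le\inf_{D>\varepsilon}\bar I\le t\kappa$, and we let $t\downarrow\varepsilon$. If $\kappa>0$, then $\bar I$ vanishes only at $\pi$. Its minimum over the compact set $\{D\ge\varepsilon\}$ is then positive, and this minimum is at most $\mathcal E(\varepsilon)$.
\end{proof}

\section{Necessity of the Lyapunov condition}\label{sec:nec}

The main step in the proof of Theorem~\ref{thm:iff} is to rule out an LDP whose rate function is not good.

\begin{proposition}\label{prop:good}
If $\{L^n\}$ satisfies the LDP on $\cP(S)$ with rate function $I$, then $I$ is good.
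\end{proposition}

The idea is that a small amount of escaping mass lets us build a closed set out of finitely supported measures only. On that set $I$ charges for rejecting at every step, while the chain only has to pay for the escaping mass.

\begin{proof}
Suppose that $\{I\le\alpha\}$ is not compact for some $\alpha\ge0$. Being closed, it contains a sequence $\{\mu_k\}$ with no convergent subsequence. Let $c=\pi(1-r)>0$, and choose $t\in(0,1/2)$ with $t(\alpha+1)<c/2$. Put $\nu_k=(1-t)\pi+t\mu_k$. Then
\[
I(\nu_k)\le t\alpha,\qquad\nu_k(1-r)>c/2 .
\]
Since $\mu_k\le\nu_k/t$, Prohorov's theorem shows that $\{\nu_k\}$ has no convergent subsequence either. The set
\[
C_k=\{\nu:\ d_{LP}(\nu,\nu_k)\le1/k,\ \nu(1-r)\ge c/2\}
\]
is a closed neighbourhood of $\nu_k$. By the lower bound, there are $n_1<n_2<\cdots$ with
\[
\bP_x(L^{n_k}\in C_k)\ge e^{-n_kt(\alpha+1)}.
\]

Let $\cP_n$ be the set of probability measures whose support has at most $n$ points. It is closed by the Portmanteau theorem, and $L^n\in\cP_n$. Define
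\[
C=\bigcup_{k\ge1}\big(C_k\cap\cP_{n_k}\big).
\]
A convergent sequence can meet only finitely many of the sets $C_k$, since otherwise $\{\nu_k\}$ would have a convergent subsequence. Hence $C$ is closed. By Lemma~\ref{lem:I}(c), every $\nu\in C$ satisfies
\[
I(\nu)=\int\log(1/r)\,d\nu\ge\nu(1-r)\ge c/2 .
\]
On the other hand,
\[
\limsup_{n\to\infty}\frac1n\log\bP_x(L^n\in C)\ge-t(\alpha+1)>-c/2 .
\]
This contradicts the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The implication (b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(c). In a metric space, the rate function of an LDP at $\mu$ equals the supremum of $-\limsup_n\frac1n\log\bP_x(L^n\in G)$ over the neighbourhoods $G$ of $\mu$ \cite[Theorem~4.1.18]{DZ98}. Apply this on $\cP(S)$ and on $\cP(S^*)$. By Theorem~\ref{thm:comp}, the rate function in (a) must be $I$, and it is good by Proposition~\ref{prop:good}. If $\kappa<\infty$, then $S$ is not compact and $\bar I(\delta_\infty)=\kappa$. As $\bar I$ is the envelope of $I$, there are $\mu_k\in\cP(S)$ with $\mu_k\to\delta_\infty$ and $I(\mu_k)\le\kappa+1$. This contradicts goodness.

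(c)$\Rightarrow$(b). If $\kappa=\infty$, then $\bar I=\infty$ on $\cP(S^*)\setminus\cP(S)$. The sublevel sets of $I$ are therefore those of $\bar I$, and the LDP of Theorem~\ref{thm:comp} restricts to $\cP(S)$.

(c)$\Leftrightarrow$(d). This follows from Lemma~\ref{lem:op}(b),(c), since
\[
\max\Big\{\sup_{B^c}r,\ \|\one_{B^c}A\one_{B^c}\|\Big\}\le\|\one_{B^c}K\one_{B^c}\|\le\sup_{B^c}r+\|\one_{B^c}A\one_{B^c}\| .
\]

\ref{L}$\Rightarrow$(c). For every $N$ there is a compact $B$ with $Ke^U\le e^{-N}e^U$ on $B^c$. Schur's test gives $\|\one_{B^c}K\one_{B^c}\|\le e^{-N}$.

(d)$\Rightarrow$\ref{L} when $S_+=S$. Choose compact sets $B_1\subset B_2\subset\cdots$, whose interiors cover $S$, such that
\[
\sup_{B_k^c}r+\|\one_{B_k^c}A\|\le2^{-k}.
\]
Let $w=1+\sum_{k\ge1}\one_{B_k^c}$. This function is bounded on compact sets and tends to infinity at infinity. It satisfies $wr\le2$ and $\|wK\|\le2$. Put $u_N=\sum_{n=0}^N3^{-n}(wK)^n1$, so that $\pi(u_N)\le\|u_N\|_2\le3$. By Lemma~\ref{lem:op}(a),
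\[
u_N=1+\tfrac13wKu_{N-1}\le1+\tfrac23u_{N-1}+wM/\pi .
\]
By induction, $u_N\le3(1+wM/\pi)$. The increasing limit $u=\lim_Nu_N$ is thus bounded on compact sets, and $u=1+\frac13wKu$. Hence $U=\log u\ge0$ satisfies $U-\log Ke^U\ge\log(w/3)$, which gives \ref{L}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:good} does not use local compactness or densities. It works on any Polish space, for any kernel with an invariant law $\pi$, provided that $K(x,\{y\})=0$ for $y\ne x$ and that $r(x)=K(x,\{x\})$ is continuous with $\pi(r)<1$. Since $I(\delta_y)=\log(1/r(y))$, goodness forces the sets $\{r\ge c\}$, $c>0$, to be compact. In an infinite-dimensional Banach space they then have empty interior. There, the LDP with rate function \eqref{eq:I} is impossible unless $r\equiv0$.
\end{remark}

\section{Laplace principle for uniformly continuous functionals}\label{sec:unif}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
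Write $m=\inf_{\cP(S)}(F+I)$. The lower bound for open sets and the continuity of $F$ show that the upper limit in \eqref{eq:laplace} is at most $m$.

For the other direction, choose a compactification to which $r$ extends continuously. On $\cP(\bar S)$ define
\[
F_*(\mu)=\liminf_{\nu\to\mu,\ \nu\in\cP(S)}F(\nu).
\]
This function is bounded and lower semicontinuous, and it equals $F$ on $\cP(S)$. By Theorem~\ref{thm:comp} and the upper half of Varadhan's lemma \cite[Lemma~4.3.6]{DZ98}, the lower limit in \eqref{eq:laplace} is at least $\inf(F_*+\bar I)$. It remains to prove that $F_*(\mu)+\bar I(\mu)\ge m$ whenever $\bar I(\mu)<\infty$.

Fix such a $\mu$, and take $\nu_k\in\cP(S)$ with $\nu_k\to\mu$ and $F(\nu_k)\to F_*(\mu)$. We will replace the central part of $\nu_k$ by $\mu|_S$, and pay for the remote part by rejections. Let $\varepsilon\in(0,1/3)$. By Theorem~\ref{thm:comp}(b), $r>0$ $\mu$-almost everywhere on $\partial$. So there is a continuous $\psi:\bar S\to[0,1]$ that vanishes near $\{r=0\}$ and has $\int_\partial(1-\psi)\,d\mu<\varepsilon$. The function $g=\psi\log(1/r)$, read as $0$ where $\psi=0$, is continuous on $\bar S$. Choose a cutoff $\chi$ with $\int_S(1-\chi)(1+g)\,d\mu<\varepsilon$, and define finite measures on $S$ by
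\[
\sigma_k=\mu|_S+(1-\chi)\psi\,\nu_k .
\]
Being convex and homogeneous, $I$ is subadditive. By Lemma~\ref{lem:I}(c) and Theorem~\ref{thm:comp}(b),
\[
\limsup_{k\to\infty}I(\sigma_k)\le I(\mu|_S)+\mu\big((1-\chi)g\big)\le\bar I(\mu)+\varepsilon .
\]
Moreover,
\[
\sigma_k-\nu_k=(1-\chi)\mu|_S+(\chi\mu-\chi\nu_k)-(1-\chi)(1-\psi)\nu_k .
\]
The first term has mass less than $\varepsilon$. The second tends to zero in $\|\cdot\|_{BL}$. The mass of the third converges to $\mu((1-\chi)(1-\psi))<2\varepsilon$. So for large $k$ we have $\|\sigma_k-\nu_k\|_{BL}\le3\varepsilon$, and in particular $|\sigma_k(S)-1|\le3\varepsilon$. The probability measure $\sigma_k/\sigma_k(S)$ is then within $6\varepsilon$ of $\nu_k$. If $\omega$ is the modulus of continuity of $F$ for $\|\cdot\|_{BL}$, we obtain
\[
m\le F_*(\mu)+\omega(6\varepsilon)+\frac{\bar I(\mu)+\varepsilon}{1-3\varepsilon}.
\]
Letting $\varepsilon\downarrow0$ completes the proof.
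\end{proof}

\section{Examples}\label{sec:ex}

In this section $S=\R^d$ and $\pi=e^{-\Phi}$ is positive and continuous. By Theorem~\ref{thm:iff}, any result showing that \ref{L} fails under \ref{B1}--\ref{B3} now shows that the LDP fails. This applies to the results of that kind in \cite{MN26}, including those on MALA. We treat two other algorithms directly.

\subsection{The independence sampler}
Let $J(y|x)=\hat J(y)$ be positive and continuous, so that \ref{B1}--\ref{B3} hold. Put $w=\pi/\hat J$. The following extends the result of \cite{MN26} for densities proportional to $e^{-\eta|x|^\alpha}$.

\begin{proposition}
The independence sampler satisfies \eqref{eq:laplace} for all bounded uniformly continuous $F$. It satisfies the LDP on $\cP(\R^d)$ if and only if $w(x)\to\inf w$ as $x\to\infty$.
\end{proposition}

\begin{proof}
Since $a(x,y)a(y,x)\le\hat J(x)\hat J(y)$, the computation in \eqref{eq:HS} shows that $A$ is Hilbert-Schmidt. Also $r(x)=\phi(w(x))$, where
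\[
\phi(t)=\int\big(1-w(y)/t\big)_+\hat J(y)\,dy .
\]
The function $\phi$ is non-decreasing, is positive for $t>\inf w$, and tends to $0$ as $t\downarrow\inf w$. It vanishes at $\inf w$ if that number is positive. Now apply Theorems~\ref{thm:unif} and~\ref{thm:iff}.
\end{proof}

\subsection{Random walk Metropolis}
Let $J(y|x)=q(y-x)$, with $q$ a bounded symmetric density; see Remark~\ref{rmk:rwm}. Let $\bar S$ be the radial compactification of $\R^d$. Its boundary is the unit sphere, and $x\to\xi\in\partial$ means that $|x|\to\infty$ and $x/|x|\to\xi$.

We say that $\pi$ has \emph{regular tails} if $\Phi$ is $C^1$ outside a compact set and, for every $\xi\in\partial$, $\nabla\Phi(x)$ converges in $\bar S$ as $x\to\xi$. The limit $g_\xi$ is the \emph{slope} in direction $\xi$. It is \emph{finite} if $g_\xi\in\R^d$, and \emph{infinite} otherwise. Define
\[
\kappa_\xi=
\begin{cases}
-\log\Big(1-\dfrac12\displaystyle\int q(z)\big(1-e^{-|\langle g_\xi,z\rangle|/2}\big)^2dz\Big),&g_\xi\text{ finite},\\[2mm]
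\log2,&g_\xi\text{ infinite}.
\end{cases}
\]

\begin{theorem}\label{thm:rwm}
For random walk Metropolis, started at any point, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\kappa\le\log2$. Hence $\{L^n\}$ does not satisfy the LDP on $\cP(\R^d)$ with any rate function.
\item Suppose that $\Phi$ is $C^1$ outside a compact set and $\langle x/|x|,\nabla\Phi(x)\rangle\to\infty$ as $x\to\infty$. Then $A$ is compact, so \eqref{eq:laplace} holds for all bounded uniformly continuous $F$.
\item If $\pi$ has regular tails, then $\kappa=\min_\xi\kappa_\xi$, and the LDP on $\cP(\bar S)$ has rate function
\[
\bar I(\mu)=I(\mu|_{\R^d})+\int_\partial\kappa_\xi\,\mu(d\xi).
\]
\item If $\pi$ has regular tails, then \eqref{eq:laplace} holds for all bounded Lipschitz $F$ if and only if every slope is infinite.
\end{enumerate}
\end{theorem}

The targets in (b) are the super-exponential densities of \cite{JH00}. As an illustration, take $\pi(x)\propto e^{-|x|^\beta}$. Then $\kappa=\log2$ for $\beta>1$, $0<\kappa<\log2$ for $\beta=1$, and $\kappa=0$ for $\beta<1$. The Lipschitz Laplace principle holds exactly when $\beta>1$, and the LDP on $\cP(\R^d)$ never holds. By Remark~\ref{rmk:geo}, a Gaussian target with a Gaussian proposal is a geometrically ergodic MH chain without an LDP. Part (a) and Corollary~\ref{cor:errors}(c) also show that no choice of $q$ can raise the exponent $\mathcal E(\varepsilon)$ above $\varepsilon\log2$.

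\begin{proof}[Proof of (a)--(c)]
Multiplication by $\sqrt\pi$ maps $L^2(\pi)$ unitarily onto $L^2(\lambda)$. It turns $A$ into the integral operator with symmetric kernel
\[
k(x,y)=q(y-x)\tau(x,y),\qquad\tau(x,y)=e^{-|\Phi(y)-\Phi(x)|/2},
\]
and we work in this representation. For a ball $D$ of radius $\varrho$, the quantity
\[
b(\varrho)=\frac1{\lambda(D)}\int_D\int_{\R^d\setminus D}q(y-x)\,dy\,dx
\]
does not depend on the centre, and tends to $0$ as $\varrho\to\infty$.

(a) We have $r(x)=\int q(y-x)(1-\tau(x,y)^2)\one\{\Phi(y)>\Phi(x)\}\,dy$. By symmetry, the quadratic form of $K$ at $\one_D$ is
\[
\int_Dr+\iint_{D^2}k\ \ge\ \iint_{D^2}q(y-x)\Big(\frac{1-\tau^2}2+\tau\Big)dy\,dx\ \ge\ \frac{1-b(\varrho)}2\,\lambda(D).
\]
The ball can be placed outside any compact set, so $e^{-\kappa}\ge1/2$. Theorem~\ref{thm:iff} gives the second claim.

(b) By Schur's test and Lemma~\ref{lem:op}(b), it suffices to show that $\int k(x,y)\,dy\to0$ as $x\to\infty$. Fix $\varrho$. Let $D$ be the ball of radius $\varrho$ around $x$, and let $G(x)$ be the minimum of the radial derivative of $\Phi$ on it, so that $G(x)\to\infty$. Along each ray from the origin, the integral of $\tau(x,\cdot)$ over the part inside $D$ is at most $4/G(x)$. In polar coordinates this gives $\int_D\tau(x,y)\,dy\le c_{d,\varrho}/G(x)$ for large $|x|$. Thus
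\[
\limsup_{x\to\infty}\int k(x,y)\,dy\le\int_{|z|>\varrho}q(z)\,dz,
\]
and $\varrho$ is arbitrary.

(c) As $x\to\xi$, the difference $\Phi(x+z)-\Phi(x)$ converges for almost every $z$ to an odd function of $z$. The limit is $\langle g_\xi,z\rangle$ if the slope is finite, and $\pm\infty$ otherwise. Let $\tau_\xi(z)$ be the corresponding limit of $\tau(x,x+z)$. By dominated convergence,
\begin{equation}\label{eq:limits}
r(x)\to r_\xi:=\frac12\int q\,(1-\tau_\xi^2),\qquad\int k(x,y)\,dy\to\int q\,\tau_\xi .
\end{equation}
These two limits add up to $1-\frac12\int q(1-\tau_\xi)^2=e^{-\kappa_\xi}$. In particular, $\xi\mapsto\kappa_\xi$ is continuous. More generally, for $V\in C(\bar S)$,
\[
s_V(x):=r(x)e^{V(x)}+\int k(x,y)e^{(V(x)+V(y))/2}\,dy\ \to\ e^{V(\xi)-\kappa_\xi}\qquad\text{as }x\to\xi .
\]
Schur's test gives $\|\one_{B^c}T_V\one_{B^c}\|\le\sup_{B^c}s_V$. Testing with the indicator of a ball $D\subset B^c$ of radius $\varrho$ gives
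\[
\|\one_{B^c}T_V\one_{B^c}\|\ge\inf_Ds_V-e^{\|V\|_\infty}b(\varrho).
\]
Send the centre of $D$ to $\xi$, and then let $\varrho\to\infty$. We conclude that
\[
\Lambda_\infty(V)=\max_{\xi\in\partial}\{V(\xi)-\kappa_\xi\}.
\]
Hence $\kappa=\min_\xi\kappa_\xi$ and $I_\infty(\eta)=\int\kappa_\xi\,\eta(d\xi)$.
\end{proof}

\begin{proof}[Proof of (d)]
If all slopes are infinite, then $\int k(x,y)\,dy\to0$ by \eqref{eq:limits}. So $A$ is compact and Theorem~\ref{thm:unif} applies.

Suppose now that $g=g_\xi$ is finite for some $\xi$. We show that the chain can drift slowly towards $\xi$, leaving a sparse trace, at a cost below $\log(1/r_\xi)$. Near such traces, $I$ is almost $\log(1/r_\xi)$ or more.

\emph{Step 1: a cheap drifting walk.} The limiting law of an increment of the chain is
\[
K_\xi(dz)=r_\xi\delta_0(dz)+q(z)e^{-\langle g,z\rangle_+}dz .
\]
Fix $\varrho$ with $\int_{|z|\le\varrho}q>0$, and let
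\[
p_0(dz)=Z^{-1}e^{\langle g,z\rangle/2}\one\{|z|\le\varrho\}K_\xi(dz),
\]
where $Z>r_\xi$ is the normalizing constant. The law $p_0$ is symmetric and has an invertible covariance matrix $\Sigma$. Also $R(p_0\parallel K_\xi)=\log(1/Z)<\log(1/r_\xi)$. For small $s>0$, the probability measure
\[
p(dz)=\big(1+s\langle\Sigma^{-1}\xi,z\rangle\big)p_0(dz)
\]
has mean $s\xi$, and $c:=R(p\parallel K_\xi)<\log(1/r_\xi)$. Let $f=dp/dK_\xi$, and let $Y_i$ be the random walk from $x$ with independent increments $\zeta_i$ of law $p$. Then $Y_i\to\xi$ almost surely.

The increment of the MH chain at $y$ has law at least $\theta(y,z)K_\xi(dz)$. Here
\[
\theta(y,z)=\exp\big(\langle g,z\rangle_+-(\Phi(y+z)-\Phi(y))_+\big)\quad\text{for }z\ne0,
\]
and $\theta(y,0)=r(y)/r_\xi$, read as $1$ if $r_\xi=0$. As $y\to\xi$, $\theta(y,z)\to1$ uniformly in $|z|\le\varrho$. Writing $L_Y^n$ for the empirical measure of $Y$, we have for Borel $C\subset\cP(\R^d)$
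\[
\bP_x(L^n\in C)\ge\bE\Big[\one\{L_Y^n\in C\}\prod_{i=1}^n\frac{\theta(Y_{i-1},\zeta_i)}{f(\zeta_i)}\Big].
\]
A factor can vanish only if $r_\xi>0$ and the walk stays put at a zero of $r$. In that case the walk meets $\{r=0\}$ only finitely often. Given its non-zero increments, its holding times are independent and geometric. So with positive probability no factor vanishes. On that event, $\frac1n$ times the logarithm of the product tends to $-c$, by the law of large numbers. Consequently, if almost surely $L_Y^n\in C$ for all large $n$, then
\begin{equation}\label{eq:cheap}
\liminf_{n\to\infty}\frac1n\log\bP_x(L^n\in C)\ge-c .
\end{equation}

\emph{Step 2: the trace is sparse.} Since $c<\log(1/r_\xi)$ and $r_\xi\le1/2$, we can choose $H>0$ and $\varepsilon\in(0,1/4)$ with
\begin{equation}\label{eq:choice}
(1-\varepsilon)\log\frac{1+H}{1+H(r_\xi+\varepsilon)}>c .
\end{equation}
Extend $Y$ to a two-sided walk, and let $N_i=\#\{j\in\mathbb Z:|Y_j-Y_i|\le1\}$. This sequence is stationary and ergodic, and it is finite because the walk has a drift. Choose $N$ with $\bP(N_0>N)<\varepsilon$.

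Call a finite set $E$ \emph{sparse} if each ball of radius $1/2$ contains at most $N$ of its points, and $r\le r_\xi+\varepsilon$ on its open unit neighbourhood. Let $C$ be the closure of the set of probability measures that give mass at least $1-\varepsilon$ to some sparse set. The points $Y_i$ with $N_i\le N$ and $i_0\le i<n$ form a sparse set, once the random index $i_0$ is large enough. By the ergodic theorem, almost surely $L_Y^n\in C$ for all large $n$. So \eqref{eq:cheap} holds.

\emph{Step 3: $I$ is large near $C$.} If $d_{LP}(\nu,C)<\delta<1/2$, then $\nu(D)\ge1-\varepsilon-\delta$, where $D=E^\delta$ for some sparse $E$. For each $t\ge1$, the part of $D$ in any ball of radius $t$ has volume at most $c_dNt^d\delta^d$. Therefore
\[
\sup_yA\one_D(y)\le\eta(\delta):=\inf_{t\ge1}\Big\{c_dNt^d\delta^d\|q\|_\infty+\int_{|z|>t}q\Big\},
\]
and $\eta(\delta)\to0$ as $\delta\to0$. Take $u=1+H\one_D$. Then $Ku\le1+H\eta(\delta)$ outside $D$, and $Ku\le1+H(r_\xi+\varepsilon+\eta(\delta))$ on $D$. For small $\delta$, Lemma~\ref{lem:I}(b) gives
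\[
I(\nu)\ge(1-\varepsilon-\delta)\log\frac{1+H}{1+H(r_\xi+\varepsilon+\eta(\delta))}-H\eta(\delta)=:c'.
\]
By \eqref{eq:choice}, we can fix $\delta$ so that $c'>c$.

The function $F=c'\min\{1,d_{LP}(\cdot,C)/\delta\}$ is bounded and Lipschitz, and $\inf(F+I)\ge c'$. But $F=0$ on $C$, so \eqref{eq:cheap} gives
\[
\limsup_{n\to\infty}-\frac1n\log\bE_x\big[e^{-nF(L^n)}\big]\le c<c'.
\]
Thus \eqref{eq:laplace} fails.
\end{proof}

\begin{thebibliography}{DLPD12}

\bibitem[AP07]{AP07} Y.~F. Atchad\'e and F.~Perron. On the geometric ergodicity of Metropolis-Hastings algorithms. \emph{Statistics}, 41:77--84, 2007.

\bibitem[BD03]{BD03} A.~Budhiraja and P.~Dupuis. Large deviations for the empirical measures of reflecting Brownian motion and related constrained processes in $\R_+$. \emph{Electron. J. Probab.}, 8(16):1--46, 2003.

\bibitem[BJV91]{BJV91} J.~R. Baxter, N.~C. Jain and S.~R.~S. Varadhan. Some familiar examples for which the large deviation principle does not hold. \emph{Comm. Pure Appl. Math.}, 44:911--923, 1991.

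\bibitem[dA90]{dA90} A.~de Acosta. Large deviations for empirical measures of Markov chains. \emph{J. Theoret. Probab.}, 3:395--431, 1990.

\bibitem[Dau26]{Dau26} L.~Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663, 2026.

\bibitem[DE97]{DE97} P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem[DLPD12]{DLPD12} P.~Dupuis, Y.~Liu, N.~Plattner and J.~D. Doll. On the infinite swapping limit for parallel tempering. \emph{Multiscale Model. Simul.}, 10:986--1022, 2012.

\bibitem[Dud02]{Dud02} R.~M. Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

\bibitem[DV76]{DV76} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, III. \emph{Comm. Pure Appl. Math.}, 29:389--461, 1976.

\bibitem[DZ98]{DZ98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

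\bibitem[Fat26]{Fat26} J.-L. Fatras. Large deviation principle for the empirical measures of simple random walks on $\overline{\mathbb Z}$. arXiv:2605.26804, 2026.

\bibitem[HL16]{HL16} L.~Herv\'e and J.~Ledoux. A computable bound of the essential spectral radius of finite range Metropolis-Hastings kernels. arXiv:1611.07809, 2016.

\bibitem[JH00]{JH00} S.~F. Jarner and E.~Hansen. Geometric ergodicity of Metropolis algorithms. \emph{Stochastic Process. Appl.}, 85:341--361, 2000.

\bibitem[KM05]{KM05} I.~Kontoyiannis and S.~P. Meyn. Large deviations asymptotics and the spectral theory of multiplicatively regular Markov processes. \emph{Electron. J. Probab.}, 10:61--123, 2005.

\bibitem[LW09]{LW09} W.~Liu and L.~Wu. Identification of the rate function for large deviations of an irreducible Markov chain. \emph{Electron. Commun. Probab.}, 14:540--551, 2009.

\bibitem[Mil24]{Mil24} F.~Milinanni. Large deviation-based tuning schemes for Metropolis-Hastings algorithms. arXiv:2409.20337, 2024.

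\bibitem[MN24]{MN24} F.~Milinanni and P.~Nyquist. A large deviation principle for the empirical measures of Metropolis-Hastings chains. \emph{Stochastic Process. Appl.}, 170:104293, 2024. arXiv:2304.02775.

\bibitem[MN26]{MN26} F.~Milinanni and P.~Nyquist. Large deviations for Independent Metropolis Hastings and Metropolis-adjusted Langevin algorithm. \emph{Bernoulli}, 32(4):2969--2998, 2026. arXiv:2403.08691.

\bibitem[RBS15]{RBS15} L.~Rey-Bellet and K.~Spiliopoulos. Irreversible Langevin samplers and variance reduction: a large deviations approach. \emph{Nonlinearity}, 28:2081--2103, 2015.

\bibitem[RR97]{RR97} G.~O. Roberts and J.~S. Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Commun. Probab.}, 2:13--25, 1997.

\bibitem[RT01]{RT01} G.~O. Roberts and R.~L. Tweedie. Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. \emph{J. Appl. Probab.}, 38A:37--41, 2001.

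\bibitem[Wu00]{Wu00} L.~Wu. Uniformly integrable operators and large deviations for Markov processes. \emph{J. Funct. Anal.}, 172:301--376, 2000.

\bibitem[Wu04]{Wu04} L.~Wu. Essential spectral radius for Markov semigroups (I): discrete time case. \emph{Probab. Theory Related Fields}, 128:255--321, 2004.

\end{thebibliography}

\end{document}
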